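\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rp}{\mathbb{P}}
\newcommand{\om}{\mathcal{Z}}
\newcommand{\sh}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}

\title{An elementary proof of the general contraction theorem\\ for $p$-exponential priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the general contraction theorem of Agapiou, Dashti and Helin for $p$-exponential priors, $p\in[1,2]$. The original proof rests on Talagrand's two-level concentration inequality. Ours replaces it by a one-dimensional inequality, proved with Cauchy--Schwarz, and builds the sieve by choosing balls greedily. The argument also removes the additional term in the original entropy bound, so that the theorem takes the same form as for Gaussian priors. As a consequence, $p$-exponential wavelet priors of matching regularity attain the minimax rate in density estimation without rescaling or truncation.
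\end{abstract}

\section{Introduction}\label{sec:intro}

Random series with independent Laplace coefficients are a common choice of prior when the unknown function is expected to have localized irregularities, notably in imaging and inverse problems \cite{LSS09}. They belong to the family of $p$-exponential priors, whose standardized coefficients have density proportional to $\exp(-|x|^p/p)$, with $p\in[1,2]$. The general theory of posterior contraction for this family is due to Agapiou, Dashti and Helin \cite{ADH21}. The purpose of this article is to prove their main result, \cite[Theorem 3.1]{ADH21}, by elementary means.

\subsection{Prior concentration and posterior contraction}\label{ssec:old}

The standard route to a contraction rate $\epsilon_n$ asks two things of the prior \cite{GGV00,GV17}. It should give mass at least $e^{-n\epsilon_n^2}$ to a neighbourhood of the truth with radius of order $\epsilon_n$. It should also give all but $e^{-Cn\epsilon_n^2}$ of its mass to a set, the sieve, whose metric entropy at that scale is of order $n\epsilon_n^2$. For Gaussian priors, van der Vaart and van Zanten \cite[Theorem 2.1]{VZ08} derived both properties from one inequality for the concentration function. Their sieve is a neighbourhood of a ball in the reproducing kernel Hilbert space. Its mass is controlled by Gaussian isoperimetry \cite{CB75}, and its entropy by the packing argument of Kuelbs and Li \cite{KL93}.

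In \cite{ADH21} the role of isoperimetry is played by Talagrand's two-level inequality \cite[Theorem 2.4]{TA94}. The sieve then involves balls in two spaces: a weighted $\ell_2$ space $\sh$, identified as the space of admissible shifts through the theorems of Kakutani and Shepp, and a weighted $\ell_p$ space $\om$. The packing argument is run in $\om$, so the ball of $\sh$ is first approximated by elements of $\om$. This step adds a term to the entropy bound, which leads to suboptimal rates in density estimation \cite[Theorem 6.7]{ADH21}.

Talagrand's inequality also underlies the later analysis of Laplace priors in inverse problems \cite{AW24}. The loss in the entropy bound has been circumvented in particular models, by rescaling or truncating the prior or by measuring entropy in a weaker metric \cite{MG23,DG26}. Upper bounds for all $p>0$ are obtained in \cite{ACE26} for tempered posteriors, which need no sieve. We are not aware of an earlier proof of the general theorem which avoids Talagrand's inequality or the additional term.

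\subsection{Reverse hypercontractivity and random centres}

A reverse hypercontractive inequality bounds the probability that two correlated events both occur from below, by a power of the product of their probabilities. Such inequalities originate with Borell \cite{CB82}. Their use for pairs of sets goes back to \cite{MORSS06}, and Mossel, Oleszkiewicz and Sen \cite{MOS13} derived them for Markov semigroups from modified logarithmic Sobolev inequalities. It is well known that they pass from one coordinate to products with no loss. The idea of using them in place of concentration of measure appears in the work of Liu, van Handel and Verd\'u on converse theorems in information theory \cite{LHV19}.

The other idea we borrow is to cover most of a measure by balls with random centres. For Gaussian measures, such coverings were related to centred small ball probabilities in \cite{DFMS03,DL05}, by means of isoperimetry.

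\subsection{Our contribution}

Let $W,W'$ be independent draws from a $p$-exponential measure $\mu$. We show that the pair $(W,W+3W')$ is reverse hypercontractive. This implies that the ball of radius $4\epsilon$ centred at $-3W'$ captures, on average, a definite amount of the mass of any set which is not too small. Removing such balls one at a time produces the sieve.

The new ingredients are the direct proof of the one-dimensional inequality, Lemma \ref{lem:one}, and its use for constructing sieves. No concentration or isoperimetric inequality is used. The description of the admissible shifts, the approximation of $\sh$ by $\om$ and the packing argument are not needed either. The most advanced tool in the proof of the main theorem is the convergence of bounded martingales. For the prior mass bound we keep the symmetrization argument of \cite{ADH21}, in a shortened form.

Section \ref{sec:props} states the properties of $p$-exponential measures that we need, and Section \ref{sec:main} states the contraction theorem. Section \ref{sec:de} records what the improved entropy bound gives in density estimation. All proofs are in the supplement following the references. Sections \ref{app:props} and \ref{app:main} there form the complete proof of the main theorem.

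\subsection{Notation}

The closed unit ball of a Banach space $X$ is $B_X$. We write $N(\epsilon,A,d)$ for the least number of closed balls of $d$-radius $\epsilon$ which cover $A$. For $t\in\R$ we set $t_+=t\vee0$ and $t_-=(-t)\vee0$. Throughout,
\[
p\in[1,2],\qquad V(x)=\frac{|x|^p}{p},\qquad m=4000,
\]
and $f_p$ is the probability density on $\R$ proportional to $e^{-V}$. We have not tried to optimize $m$.

\section{Properties of $p$-exponential measures}\label{sec:props}

\subsection{Definitions}

We work in the setting of \cite{ADH21}. Let $X$ be a separable Banach space with a Schauder basis $(\psi_\ell)_{\ell\geq1}$, and write $h_\ell$ for the coefficients of $h\in X$ in this basis.

\begin{definition}
Let $\xi_1,\xi_2,\dots$ be independent with density $f_p$, and let $\gamma_\ell>0$ be such that
\[
W=\sum_{\ell=1}^\infty\gamma_\ell\xi_\ell\psi_\ell
\]
converges in $X$ almost surely. The law $\mu$ of $W$ is the \emph{$p$-exponential measure} on $X$ with scaling sequence $(\gamma_\ell)$.
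\end{definition}

\begin{definition}
Let $\om$ be the space of $h\in X$ for which $\norm{h}_\om=(\sum_\ell|h_\ell/\gamma_\ell|^p)^{1/p}$ is finite. The \emph{concentration function} of $\mu$ at $w\in X$ is
\begin{equation}\label{eq:conc}
\varphi_w(\epsilon)=\inf_{h\in\om:\,\norm{h-w}_X\leq\epsilon}\frac1p\norm{h}_\om^p-\log\mu(\epsilon B_X),\qquad\epsilon>0.
\end{equation}
\end{definition}

\subsection{Reverse hypercontractivity}

The heart of the argument is the following statement about a single coordinate.

\begin{lemma}\label{lem:one}
Let $\xi,\eta$ be independent with density $f_p$. For all bounded Borel functions $F,G:\R\to[0,\infty)$,
\[
\E\big[F(\xi)^m\,G(\xi+3\eta)^m\big]\geq\big(\E F(\xi)\;\E G(\xi+3\eta)\big)^m.
\]
\end{lemma}

To see why a large power helps, normalize both means to be one and let $u=F(\xi)G(\xi+3\eta)-1$. Then $\E u$ is a covariance, and we show that it is at least $-c\norm{u_+}_2\norm{u_-}_2$ for an absolute constant $c$. For large $m$, the second order terms of $\E(1+u)^m$ make up for this loss. The factor $3$ spreads the noise enough for a likelihood ratio in the proof to be square integrable.

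Applying the lemma to one coordinate after another gives an inequality on $X$.

\begin{proposition}\label{prop:two}
Let $W,W'$ be independent with law $\mu$. For all Borel sets $A,A'\subset X$,
\[
\rp(W\in A,\;W+3W'\in A')\geq\big(\rp(W\in A)\,\rp(W+3W'\in A')\big)^m.
\]
\end{proposition}

\subsection{Non-centred balls}

The prior mass condition comes from the next bound, which is \cite[Theorem 2.13]{ADH21} stated for an open ball. We prove it in full, using only shifts of finitely many coordinates.

\begin{proposition}\label{prop:mass}
Let $W\sim\mu$. For all $w\in X$ and $\epsilon>0$,
\[
\rp(\norm{W-w}_X<2\epsilon)\geq e^{-\varphi_w(\epsilon)}.
\]
\end{proposition}

\section{The general contraction theorem}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $\mu$ be a $p$-exponential measure, $p\in[1,2]$, on a separable Banach space $X$ with a Schauder basis. Let $W\sim\mu$ and $w_0\in X$, and suppose that $\epsilon_n>0$ satisfies
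\begin{equation}\label{eq:rate}
\varphi_{w_0}(\epsilon_n)\leq n\epsilon_n^2.
\end{equation}
Then for every $C>0$ there is a closed set $X_n\subset X$ such that, with $R=m(C+2)$,
\begin{align}
\log N(4\epsilon_n,X_n,\norm{\cdot}_X)&\leq Rn\epsilon_n^2,\label{eq:entropy}\\
\rp(W\notin X_n)&\leq\exp(-Cn\epsilon_n^2),\label{eq:sieve}\\
\rp(\norm{W-w_0}_X<2\epsilon_n)&\geq\exp(-n\epsilon_n^2).\label{eq:mass}
\end{align}
\end{theorem}

In \cite[Theorem 3.1]{ADH21} it is assumed in addition that $C>1$ and that $n\epsilon_n^2$ is bounded away from zero. The conclusions there are \eqref{eq:sieve}, \eqref{eq:mass} and
\begin{equation}\label{eq:old}
\log N(4\epsilon_n,X_n,\norm{\cdot}_X)\leq R\big(n\epsilon_n^2\vee f(n^{1/2}\epsilon_n)\,g(\epsilon_n)^{1-p/2}\big),
\end{equation}
where the positive functions $f,g$ quantify the approximation of $\sh$ by $\om$, and $R$ may depend on $C$, $p$ and $f$. Since \eqref{eq:entropy} implies \eqref{eq:old} for every choice of $f$ and $g$, Theorem \ref{t:main} contains that result, with the same radii and the same exponents.

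\begin{remark}
Our set $X_n$ is a finite union of balls whose centres are not explicit. This suffices for the testing approach to posterior contraction. Arguments which also use the smoothness of the elements of the sieve, as in \cite{AW24}, need information beyond the statement of the theorem.
\end{remark}

\section{Posterior contraction in density estimation}\label{sec:de}

Take $X=C[0,1]$ with the supremum norm, and for $w\in X$ let $\pi_w=e^w/\int_0^1e^{w(x)}dx$. We observe $n$ independent draws from a density $\pi_0$ and use as prior the law $\Pi$ of $\pi_W$, where $W\sim\mu$. The posterior \emph{contracts at rate $\epsilon_n$} if, for every $M_n\to\infty$, its mass on $\{\pi:d_H(\pi,\pi_0)>M_n\epsilon_n\}$ tends to zero in probability. Here $d_H$ is the Hellinger distance.

\begin{theorem}\label{thm:de}
Suppose that $w_0=\log\pi_0\in C[0,1]$, and that $\epsilon_n\to0$ satisfies \eqref{eq:rate} and $n\epsilon_n^2\to\infty$. Then the posterior contracts at rate $\epsilon_n$.
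\end{theorem}

For an example, fix $\alpha,\beta>0$ and let $(\psi_{kl})$ be an orthonormal wavelet basis on $[0,1]$ of H\"older regularity greater than $\alpha\vee\beta$, as in \cite[Section 6]{ADH21}. The $\alpha$-regular $p$-exponential prior is the law of
\begin{equation}\label{eq:wav}
W=\sum_{k=0}^\infty\sum_{l=1}^{2^k}2^{-(1/2+\alpha)k}\xi_{kl}\psi_{kl},
\end{equation}
with $\xi_{kl}$ independent of density $f_p$. By \cite[Proposition 6.5]{ADH21}, if $w_0$ lies in the Besov space $B^\beta_{\infty\infty}$, then \eqref{eq:rate} holds for large $n$ with $\epsilon_n$ a constant multiple of
\[
\rho_n=\begin{cases}
n^{-\beta/(1+2\beta+p(\alpha-\beta))},&\beta\leq\alpha,\\
n^{-\alpha/(1+2\alpha)},&\beta>\alpha.
\end{cases}
\]
Inserting this in Theorem \ref{thm:de} gives the following.

\begin{corollary}
For the prior \eqref{eq:wav} and $\log\pi_0\in B^\beta_{\infty\infty}$, the posterior contracts at rate $\rho_n$. For $\alpha=\beta$ this is the minimax rate $n^{-\beta/(1+2\beta)}$.
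\end{corollary}

When $\alpha=\beta$ and $p<2$, the bound in \cite[Theorem 6.7]{ADH21} is polynomially larger. Giordano \cite{MG23} obtained the minimax rate for $p=1$ and $\beta>1$, with priors that are rescaled or truncated depending on $n$. His results also cover higher dimensions and spatially inhomogeneous densities, which we do not consider.

\begin{thebibliography}{99}

\bibitem{ACE26}
S.~Agapiou, I.~Castillo, and P.~Egels.
\newblock Leveraging tails for adaptation.
\newblock arXiv:2606.20480, 2026.

\bibitem{ADH21}
S.~Agapiou, M.~Dashti, and T.~Helin.
\newblock Rates of contraction of posterior distributions based on $p$-exponential priors.
\newblock {\em Bernoulli}, 27(3):1616--1642, 2021. arXiv:1811.12244.

\bibitem{AW24}
S.~Agapiou and S.~Wang.
\newblock Laplace priors and spatial inhomogeneity in Bayesian inverse problems.
\newblock {\em Bernoulli}, 30, 2024. arXiv:2112.05679.

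\bibitem{CB75}
C.~Borell.
\newblock The Brunn--Minkowski inequality in Gauss space.
\newblock {\em Invent. Math.}, 30:207--216, 1975.

\bibitem{CB82}
C.~Borell.
\newblock Positivity improving operators and hypercontractivity.
\newblock {\em Math. Z.}, 180:225--234, 1982.

\bibitem{DFMS03}
S.~Dereich, F.~Fehringer, A.~Matoussi, and M.~Scheutzow.
\newblock On the link between small ball probabilities and the quantization problem for Gaussian measures on Banach spaces.
\newblock {\em J. Theoret. Probab.}, 16:249--265, 2003.

\bibitem{DL05}
S.~Dereich and M.~A. Lifshits.
\newblock Probabilities of randomly centered small balls and quantization in Banach spaces.
\newblock {\em Ann. Probab.}, 33:1397--1421, 2005.

\bibitem{DG26}
P.~Dolmeta and M.~Giordano.
\newblock Increasing domain asymptotics for covariate-based nonparametric Bayesian intensity estimation with Gaussian and Besov-Laplace priors.
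\newblock arXiv:2605.10225, 2026.

\bibitem{GGV00}
S.~Ghosal, J.~K. Ghosh, and A.~W. van~der Vaart.
\newblock Convergence rates of posterior distributions.
\newblock {\em Ann. Statist.}, 28:500--531, 2000.

\bibitem{GV17}
S.~Ghosal and A.~W. van~der Vaart.
\newblock {\em Fundamentals of Nonparametric Bayesian Inference}.
\newblock Cambridge University Press, 2017.

\bibitem{MG23}
M.~Giordano.
\newblock Besov-Laplace priors in density estimation: optimal posterior contraction rates and adaptation.
\newblock {\em Electron. J. Stat.}, 17, 2023. arXiv:2208.14350.

\bibitem{KL93}
J.~Kuelbs and W.~V. Li.
\newblock Metric entropy and the small ball problem for Gaussian measures.
\newblock {\em J. Funct. Anal.}, 116:133--157, 1993.

\bibitem{LSS09}
M.~Lassas, E.~Saksman, and S.~Siltanen.
\newblock Discretization-invariant Bayesian inversion and Besov space priors.
\newblock {\em Inverse Probl. Imaging}, 3:87--122, 2009.

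\bibitem{LHV19}
J.~Liu, R.~van Handel, and S.~Verd\'u.
\newblock Second-order converses via reverse hypercontractivity.
\newblock {\em Math. Stat. Learn.}, 2:103--163, 2019.

\bibitem{MORSS06}
E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif, and B.~Sudakov.
\newblock Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality.
\newblock {\em Israel J. Math.}, 154:299--336, 2006.

\bibitem{MOS13}
E.~Mossel, K.~Oleszkiewicz, and A.~Sen.
\newblock On reverse hypercontractivity.
\newblock {\em Geom. Funct. Anal.}, 23:1062--1097, 2013.

\bibitem{TA94}
M.~Talagrand.
\newblock The supremum of some canonical processes.
\newblock {\em Amer. J. Math.}, 116:283--325, 1994.

\bibitem{VZ08}
A.~W. van~der Vaart and J.~H. van Zanten.
\newblock Rates of contraction of posterior distributions based on Gaussian process priors.
\newblock {\em Ann. Statist.}, 36:1435--1463, 2008.

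\end{thebibliography}

\newpage
\begin{center}{\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix
\numberwithin{equation}{section}

\section{Proofs of Section \ref{sec:props}}\label{app:props}

\begin{proof}[Proof of Lemma \ref{lem:one}]
The claim is trivial if either mean vanishes, so assume $\E F(\xi)=\E G(\xi+3\eta)=1$. Define $u$ and $a,b\geq0$ by
\[
u(x,y)=F(x)G(x+3y)-1,\qquad a^2=\E\,u(\xi,\eta)_+^2,\qquad b^2=\E\,u(\xi,\eta)_-^2.
\]
We must show that $\E(1+u(\xi,\eta))^m\geq1$. For $t\geq-1$ we have
\[
(1+t)^m\geq1+mt+\tfrac m2\big((m-1)t_+^2+t_-^2\big).
\]
This follows from the binomial theorem if $t\geq0$, and from Bernoulli's inequality for $(1+(2t+t^2))^{m/2}$ if $t\leq0$. Since $\frac12((m-1)a^2+b^2)\geq\sqrt{m-1}\,ab$, it suffices to prove
\begin{equation}\label{eq:goal}
\E u(\xi,\eta)\geq-\sqrt{m-1}\,ab.
\end{equation}

Let $\xi,\xi',\xi'',\eta,\eta'$ be independent with density $f_p$, and set $\sigma=(\xi'-\xi)/3$ and $\tau=(\xi-\xi'')/3$. Given $(\xi,\eta)$, the variables
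\[
u(\xi,\eta'+\sigma)=F(\xi)G(\xi'+3\eta')-1,\qquad
u(\xi'',\eta+\tau)=F(\xi'')G(\xi+3\eta)-1
\]
are independent, with means $F(\xi)-1$ and $G(\xi+3\eta)-1$. Their product therefore has expectation $\E[(F(\xi)-1)(G(\xi+3\eta)-1)]=\E u(\xi,\eta)$. Translating $\eta'$ and $\eta$, with $\xi,\xi',\xi''$ held fixed, we obtain
\[
\E u(\xi,\eta)=\E[UU'L],\qquad U=u(\xi,\eta'),\quad U'=u(\xi'',\eta),\quad
L=\frac{f_p(\eta'-\sigma)f_p(\eta-\tau)}{f_p(\eta')f_p(\eta)}.
\]
Here $U$ and $U'$ are independent copies of $u(\xi,\eta)$, so $\E(UU')_-^2=2a^2b^2$. As $L>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\E u(\xi,\eta)\geq-\E[(UU')_-L]\geq-\sqrt{2\,\E L^2}\;ab.
\end{equation}

It remains to bound $\E L^2$. The function $V$ is even and convex, and $V(cx)\leq c^2V(x)$ for $c\geq1$. Hence
\[
V\Big(y\pm\frac{x-z}3\Big)
\leq\tfrac35V\big(\tfrac53y\big)+\tfrac4{15}V\big(\tfrac54x\big)+\tfrac2{15}V\big(\tfrac52z\big)
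\leq\tfrac53V(y)+\tfrac5{12}V(x)+\tfrac56V(z).
\]
Moreover, by scaling, $\E e^{\theta V(\xi)}=(1-\theta)^{-1/p}\leq(1-\theta)^{-1}$ for $0\leq\theta<1$. We translate $\eta'$ and $\eta$ back and use the last display twice, each time with $x=\xi$:
\begin{align*}
\E L^2&=\E\exp\big(V(\eta'+\sigma)-V(\eta')+V(\eta+\tau)-V(\eta)\big)\\
&\leq\E\exp\Big(\tfrac23\big(V(\eta')+V(\eta)\big)+\tfrac56\big(V(\xi)+V(\xi')+V(\xi'')\big)\Big)\leq3^2\cdot6^3=1944.
\end{align*}
Thus $2\,\E L^2\leq m-1$, and \eqref{eq:cs} implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
This is the usual tensorization argument. Write $W'=\sum_\ell\gamma_\ell\eta_\ell\psi_\ell$ and $\zeta_\ell=\xi_\ell+3\eta_\ell$, so that $W+3W'=\sum_\ell\gamma_\ell\zeta_\ell\psi_\ell$. For $k\geq0$ let
\[
F_k=\rp(W\in A\mid\xi_1,\dots,\xi_k),\qquad G_k=\rp(W+3W'\in A'\mid\zeta_1,\dots,\zeta_k).
\]
For $k\geq1$, fix the pairs $(\xi_\ell,\eta_\ell)$ with $\ell<k$. Then $F_k$ is a function of $\xi_k$ with mean $F_{k-1}$, and $G_k$ is a function of $\xi_k+3\eta_k$ with mean $G_{k-1}$. By Lemma \ref{lem:one} and Fubini's theorem,
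\[
\E(F_kG_k)^m\geq\E(F_{k-1}G_{k-1})^m\geq\dots\geq(F_0G_0)^m.
\]
By martingale convergence, $F_k\to\one_A(W)$ and $G_k\to\one_{A'}(W+3W')$ almost surely. The claim follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Concavity and subadditivity of $t\mapsto t^{p/2}$ on $[0,\infty)$ give Clarkson's inequality for real numbers,
\begin{equation}\label{eq:clark}
\tfrac12V(x+y)+\tfrac12V(x-y)\leq\tfrac1p(x^2+y^2)^{p/2}\leq V(x)+V(y).
\end{equation}
Let $h=\sum_{\ell\leq k}\gamma_\ell a_\ell\psi_\ell$ be a finite sum with $\norm{h-w}_X<\epsilon$. A translation of the first $k$ coordinates shows that
\[
\mu(h+\epsilon B_X)=\E\Big[\one_{\epsilon B_X}(W)\exp\sum_{\ell\leq k}\big(V(\xi_\ell)-V(\xi_\ell+a_\ell)\big)\Big].
\]
By symmetry, the expectation is unchanged if every $a_\ell$ is replaced by $-a_\ell$. As in \cite[Proposition 2.11]{ADH21}, we average the two expressions. Using $\frac12(e^s+e^t)\geq e^{(s+t)/2}$ and \eqref{eq:clark}, we find
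\begin{equation}\label{eq:shift}
\rp(\norm{W-w}_X<2\epsilon)\geq\mu(h+\epsilon B_X)\geq e^{-\norm{h}_\om^p/p}\mu(\epsilon B_X).
\end{equation}

It remains to see that such finite sums give the same infimum as in \eqref{eq:conc}. Fix a partial sum $v$ of the expansion of $w$ with $\norm{v-w}_X<\epsilon$. If $h\in\om$ and $\norm{h-w}_X\leq\epsilon$, then for $t\in(0,1)$ the point $(1-t)h+tv$ is at distance less than $\epsilon$ from $w$. So are its sufficiently long partial sums, and their $\om$-norms are at most $(1-t)\norm{h}_\om+t\norm{v}_\om$. Apply \eqref{eq:shift} to these sums, let $t\to0$, and optimize over $h$.
\end{proof}

\section{Proof of the contraction theorem of Section \ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bound \eqref{eq:mass} follows from Proposition \ref{prop:mass} and \eqref{eq:rate}.

Since the infimum in \eqref{eq:conc} is non-negative, \eqref{eq:rate} also gives $\mu(\epsilon_nB_X)\geq e^{-n\epsilon_n^2}$. For an independent copy $W'$ of $W$, the triangle inequality yields
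\[
\rp(W+3W'\in4\epsilon_nB_X)\geq\mu(\epsilon_nB_X)^2\geq e^{-2n\epsilon_n^2}.
\]
Let $A$ be a Borel set with $\mu(A)>e^{-Cn\epsilon_n^2}$. By Fubini's theorem and Proposition \ref{prop:two},
\[
\E\,\mu\big(A\cap(-3W'+4\epsilon_nB_X)\big)=\rp(W\in A,\;W+3W'\in4\epsilon_nB_X)>e^{-m(C+2)n\epsilon_n^2}.
\]
Hence some closed ball of radius $4\epsilon_n$ meets $A$ in a set of measure greater than $e^{-Rn\epsilon_n^2}$.

Start with $A=X$. As long as $\mu(A)>e^{-Cn\epsilon_n^2}$, choose such a ball and remove it from $A$. The pieces removed are disjoint, so the procedure stops after at most $e^{Rn\epsilon_n^2}$ steps. Let $X_n$ be the union of the chosen balls. The bound on the number of steps gives \eqref{eq:entropy}, and the stopping rule gives \eqref{eq:sieve}.
\end{proof}

\section{Proofs of Section \ref{sec:de}}

\begin{proof}[Proof of Theorem \ref{thm:de}]
We follow the deduction for Gaussian priors in \cite{VZ08}. Write $K_j(\pi,\pi')=\int\pi\,(\log(\pi/\pi'))^j$ for $j=1,2$. Two published results are needed.
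\begin{enumerate}
\item[i)] By \cite[Lemma 3.1]{VZ08}, there is a universal constant $D\geq1$ such that $d_H^2(\pi_v,\pi_w)$, $K_1(\pi_v,\pi_w)$ and $K_2(\pi_v,\pi_w)$ are at most $D^2\norm{v-w}_\infty^2$ whenever $\norm{v-w}_\infty\leq1$.
\item[ii)] By \cite[Theorem 8.9]{GV17}, the posterior contracts at rate $r_n$ if there are $\bar r_n\leq r_n$ with $n\bar r_n^2\to\infty$, and sets of densities $\mathcal P_n$, such that
\begin{gather*}
\Pi\big(\pi:K_1(\pi_0,\pi)\vee K_2(\pi_0,\pi)<\bar r_n^2\big)\geq e^{-n\bar r_n^2},\\
\Pi(\mathcal P_n^c)\leq e^{-5n\bar r_n^2},\qquad\log N(r_n/2,\mathcal P_n,d_H)\leq nr_n^2.
\end{gather*}
\end{enumerate}
Apply Theorem \ref{t:main} with $C=20D^2$, and put $\bar r_n=2D\epsilon_n$ and $r_n=(8D\vee\sqrt R)\epsilon_n$. Let $\mathcal P_n$ be the union of the closed Hellinger balls of radius $4D\epsilon_n$ around the densities $\pi_z$, where $z$ runs over the centres of the balls forming $X_n$. Once $4\epsilon_n\leq1$, item i) shows that $\pi_w\in\mathcal P_n$ for every $w\in X_n$, and that the three conditions in ii) follow from \eqref{eq:mass}, \eqref{eq:sieve} and the bound $e^{Rn\epsilon_n^2}$ on the number of balls, respectively. Since $r_n$ is a constant multiple of $\epsilon_n$, the theorem follows.
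\end{proof}

\end{document}
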